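\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Es}{\mathbb{E}_{ss}}
\newcommand{\pr}{\textnormal{pr}}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\I}{\mathbb{I}}
\DeclareMathOperator{\expit}{expit}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Survivor Causal Effects with Categorical and Continuous Outcomes Missing Not at Random}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In long-term trials, some subjects die before follow-up and some survivors have outcomes missing not at random. For a binary outcome, the survivor average causal effect is known to be identifiable under treatment-independent missingness, given a proxy for the principal strata. The known argument uses the treatment as a shadow variable and cannot go beyond two outcome values. We remove the restriction on the outcome without adding any conditional independence assumption. We give a condition on the observed distribution that, under positivity conditions, is necessary and sufficient for identification, and we derive sharp bounds when it fails. For an outcome with $K$ categories, the effect is generically identifiable if and only if the proxy has at least $2K-2$ levels. A continuous proxy generically suffices for any bounded outcome. When the strata follow a logistic regression and the control outcomes a normal regression, we find the exact range of slopes in which nonparametric identification holds. No model for the missingness probability is needed.
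\end{abstract}

\section{Introduction}

Clinical endpoints such as cell counts, symptom grades and quality-of-life scores usually take many values. In a long trial, such an endpoint is undefined for patients who die, and it is often unrecorded for the survivors whose health is worst. An example is the HIV trial analyzed by \cite{li2024}, in which the endpoint is the change in CD4 count over 96 weeks. Their analysis reduces this change to a binary indicator. It can therefore address how often the count rises, but not how much it rises.

An analysis of the original endpoint faces two difficulties. First, the survivors in the two arms are different mixtures of latent principal strata, so that a causal comparison must be restricted to those who would survive under either treatment \citep{frangakis2002,rubin2006}. Second, the response probability is an unknown function of the outcome. The more values the outcome takes, the more unknowns this function contributes.

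The first difficulty is well understood when every survivor responds. \cite{zhang2003} bounded the survivor average causal effect, and \cite{gilbert2003} developed a sensitivity analysis based on a logistic model for the strata. \cite{ding2011} obtained point identification from a baseline proxy that is related to the outcome only through the strata, and \cite{wang2017} extended this approach to allow for further covariates. The second difficulty is commonly handled with a shadow variable, which is associated with the outcome but has no direct bearing on response \citep{dhaultfoeuille2010,miao2016}. Recovering the outcome distribution in this way requires a completeness condition, under which the shadow variable has at least as many values as the outcome.

The work closest to ours is that of \cite{li2024}. Their Theorem 1 identifies the survivor average causal effect for a binary outcome in two stages: the treatment serves as a shadow variable, and the proxy then separates the strata. They left continuous outcomes as an open problem. Related results meet the same obstacle. Without truncation by death, \cite{zuo2026} identify non-null effects under treatment-independent missingness through completeness, which for a binary treatment forces a binary outcome. In trials with noncompliance, the outcome-dependent mechanisms classified by \cite{zuo2024} require a binary outcome, or at most four categories if response depends on the outcome alone; see also \cite{chen2009}. \cite{chen2015} reach continuous outcomes by restricting the outcome distributions to an exponential family, and \cite{chen2026} obtain bounds when a shadow variable is not complete.

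In this paper, we show that the independence assumptions of \cite{li2024} can identify the effect for general outcomes, and we determine when they do. The idea is to use the treatment and the proxy jointly. The response probability cancels from the ratio of the observed outcome densities in the two arms. Each proxy value then supplies one linear equation, and all these equations involve the same two unknown densities. This leads to a necessary and sufficient condition (Theorem \ref{thm:iff}), the exact number of proxy levels needed (Theorem \ref{thm:generic}), explicit answers for standard regression models (Theorem \ref{thm:reg}), and sharp bounds (Theorem \ref{thm:bounds}). For binary outcomes, we also replace the relevance conditions of \cite{li2024} by the weakest possible one (Proposition \ref{prop:binary}).

Section \ref{sec:iden} sets out the model and the identification results. Section \ref{sec:est} gives an estimator for categorical data, and Section \ref{sec:bounds} gives the bounds. A numerical example follows in Section \ref{sec:ex} and a discussion in Section \ref{sec:dis}. All proofs are in the supplementary material.

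\section{Notation, Assumptions, and Identification}\label{sec:iden}

\subsection{Setup}

For a subject drawn from the study population, let $Z$ be a binary treatment, $S$ the survival indicator, $R$ the response indicator, and $Y$ a real-valued outcome. The baseline covariates are $X=(C,A)$, where $A$ is the proxy. The outcome is defined when $S=1$ and recorded when $S=R=1$. Its conditional distributions have densities with respect to a fixed $\sigma$-finite measure $\nu$, so it may be discrete, continuous or mixed. An integral written without a differential is taken over $y$ with respect to $\nu$, and identities between functions are understood to hold almost everywhere.

Let $S(z)$ and $Y(z)$ be the potential outcomes, with $S=S(Z)$, $Y=Y(Z)$ and $\E\{|Y(z)|S(z)\}<\infty$. The principal stratum $G$ equals $ss$, $s\bar s$, $\bar ss$ or $\bar s\bar s$ when $\{S(1),S(0)\}$ equals $(1,1)$, $(1,0)$, $(0,1)$ or $(0,0)$. These are the always-survivors, compliers, defiers and never-survivors. The survivor average causal effect is
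\[
\Delta_{ss}=\E\{Y(1)-Y(0)\mid G=ss\}.
\]
We call $\Delta_{ss}$ \emph{identifiable} under a list of assumptions if all laws that satisfy them and produce the true observed distribution give the same value of $\Delta_{ss}$. The competing laws are restricted only by the listed assumptions, even when the true law has a parametric form.

\subsection{Assumptions and identification}

\begin{assumption}[Ignorability and overlap]\label{a1}
(i) $Z\indep\{Y(1),Y(0),S(1),S(0)\}\mid X$; (ii) $0<\pr(Z=1\mid X)<1$ and $\pr(S=1\mid Z=0,X)>0$.
\end{assumption}

\begin{assumption}[Monotonicity]\label{a2}
$S(1)\ge S(0)$.
\end{assumption}

Write $s_z(X)=\pr(S=1\mid Z=z,X)$. Under these two assumptions, $\pr(G=ss\mid X)=s_0(X)$. The covariate distribution of the always-survivors is therefore known, and we denote expectation under it by $\Es\{k(X)\}=\E\{s_0(X)k(X)\}/\E\{s_0(X)\}$. Their share among treated survivors is also known:
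\[
\gamma(X)=\pr(G=ss\mid Z=1,S=1,X)=s_0(X)/s_1(X).
\]

\begin{assumption}[Treatment-independent missingness]\label{a3}
$Z\indep R\mid(S=1,X,Y)$, and $m(X,Y)=\pr(R=1\mid S=1,X,Y)>0$.
\end{assumption}

\begin{assumption}[Proxy variable]\label{a4}
$A\indep Y\mid(Z=1,G,C)$ for $G\in\{ss,s\bar s\}$.
\end{assumption}

These are the assumptions of \cite{li2024}, with the positivity used in their proof made explicit and with their two relevance conditions removed. Those conditions require $Z$ to be associated with $Y$ given $(S=1,X)$, and $A$ to be associated with $G$ given $(Z=1,S=1,C)$. The proxy may affect response in any way. As in their formulation, Assumption \ref{a4} concerns only the treated arm.

Let $f(y\mid C)$ and $g(y\mid C)$ be the outcome densities of treated always-survivors and treated compliers, so that treated survivors have density $q=\gamma f+(1-\gamma)g$. Let $h(y\mid X)$ be the outcome density of control survivors, and put $w=1/m$. The data reveal the subdensities $p_z$ defined by
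\[
p_z(y\mid X)\,\nu(dy)=\pr(Y\in dy,R=1\mid Z=z,S=1,X).
\]
Assumption \ref{a3} gives $p_1=mq$ and $p_0=mh$. Hence
\begin{gather}
f\ge0,\qquad g\ge0,\qquad w\ge1,\qquad wp_1=\gamma f+(1-\gamma)g,\label{eq:mix}\\
\int f=\int g=\int wp_0=1,\label{eq:norm}\\
\Delta_{ss}=\Es\int y\,(f-wp_0).\label{eq:delta}
\end{gather}
We call any functions $f(y\mid C)$, $g(y\mid C)$, $w(X,y)$ \emph{compatible} if they satisfy \eqref{eq:mix} and \eqref{eq:norm} and give the outcomes finite means.

\begin{proposition}\label{prop:set}
Under Assumptions \ref{a1}--\ref{a4}, the values of $\Delta_{ss}$ consistent with the observed distribution are exactly the values of \eqref{eq:delta} over compatible triples $(f,g,w)$.
\end{proposition}

Define $r(X,y)=p_0(y\mid X)/p_1(y\mid X)$, with $r=0$ where $p_1=0$. If $p_0$ vanishes wherever $p_1$ does, eliminating $w$ gives
\begin{equation}\label{eq:key}
\int r(X,y)\big[\gamma(X)f(y\mid C)+\{1-\gamma(X)\}g(y\mid C)\big]=1.
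\end{equation}
The coefficients of this linear equation are observed and vary with $A$, while the unknowns $f$ and $g$ do not vary with $A$. An argument that first recovers $m$ separately at each value of $X$ does not use this information.

The effect can be identifiable even when $f$ and $g$ are not. To state the exact condition, we use a uniform version of positivity.

\begin{assumption}[Strong positivity]\label{a5}
The functions $m$, $\gamma$ and $1-\gamma$ are bounded away from zero. The bound need not be known.
\end{assumption}

For bounded functions $b=\{b_0(X),b_1(C),b_2(C)\}$, define the residuals
\begin{align*}
e_1(C,y)&=y-b_1(C)-\Es\big[\gamma(X)r(X,y)\{y-b_0(X)\}\mid C\big],\\
e_2(C,y)&=-b_2(C)-\Es\big[\{1-\gamma(X)\}r(X,y)\{y-b_0(X)\}\mid C\big],\\
e_3(X,y)&=\{b_0(X)-y\}\,\I\{p_1(y\mid X)=0\}.
\end{align*}
With $\bar p(y\mid C)=\Es\{p_1(y\mid X)\mid C\}$, put
\[
d(b)=\Es\int\big\{(|e_1|+|e_2|)\,\bar p+|e_3|\,p_0\big\},\qquad d=\inf_b d(b).
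\]
The number $d$ depends only on the observed distribution. The term in $e_3$ vanishes when the two arms have a common support. We call the true law \emph{interior} if $m$ is bounded away from one and $\pr(G=ss\mid Z=1,S=1,X,Y)$ is bounded away from zero and one.

\begin{theorem}\label{thm:iff}
Under Assumptions \ref{a1}--\ref{a5}, the following hold for any outcome and any proxy.

(i) If $d=0$, then $\Delta_{ss}$ is identifiable. It is the limit of $\Es\{b_1(C)+b_2(C)-b_0(X)\}$ along any sequence with $d(b)\to0$.

(ii) If $d>0$ and the true law is interior, then $\Delta_{ss}$ is not identifiable.
\end{theorem}

At an interior law, $\Delta_{ss}$ is thus identifiable if and only if $d=0$. The idea of identifying a functional through an adjoint equation, without identifying the underlying function, comes from \cite{severini2006} and, for shadow variables, from \cite{li2023}. Here the adjoint equations also carry the mixture restriction in \eqref{eq:mix}. The remaining results of this section make identification explicit, and only Theorem \ref{thm:generic}(ii) among them uses Assumption \ref{a5}.

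Consider first a binary outcome. Let $\mathcal R=\{x:p_0(\cdot\mid x)\ne p_1(\cdot\mid x)\}$, which is the set of covariate values at which treatment and outcome are associated among survivors.

\begin{proposition}\label{prop:binary}
Let $Y\in\{0,1\}$. Under Assumptions \ref{a1}--\ref{a4}, $\Delta_{ss}$ is identifiable if, conditionally on almost every value of $C$, either (a) $\gamma(X)=1$ almost surely, or (b) $\mathcal R$ has positive probability and $\gamma(X)$ is not almost surely constant on $\mathcal R$. This condition is also necessary if $f$, $g$ and $1-m$ are bounded away from zero.
\end{proposition}

Theorem 1 of \cite{li2024} is the case of (b) in which $\mathcal R$ contains every covariate value. By Proposition \ref{prop:binary}, two levels of a discrete proxy are enough, provided that they lie in $\mathcal R$ and have different values of $\gamma$.

\subsection{Size of the proxy}

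Equations \eqref{eq:mix} and \eqref{eq:norm} do not link different values of $C$. We omit $C$ until Proposition \ref{prop:complete}; when it is present, the results apply within its levels.

Suppose that $Y$ takes values $y_1,\ldots,y_K$ with $K\ge2$, and that $A$ takes values $1,\ldots,J$. Write $\gamma_j=\gamma(j)$, $r_{jk}=r(j,y_k)$ and $D_j=(r_{j1}-r_{jK},\ldots,r_{j,K-1}-r_{jK})$. Let $\vartheta$ collect the first $K-1$ probabilities of $f$ and of $g$. Then \eqref{eq:key} reads
\begin{equation}\label{eq:matrix}
M\vartheta=u,\qquad\text{where $M$ has rows }\big(\gamma_jD_j,\,(1-\gamma_j)D_j\big)\text{ and }u_j=1-r_{jK}.
\end{equation}
This is a system of $J$ equations in $2K-2$ unknowns. In this finite setting, a statement holds \emph{generically} if it holds outside a set of model parameters of Lebesgue measure zero.

\begin{theorem}\label{thm:generic}
(i) Let $Y$ have $K$ values and $A$ have $J$ values. Under Assumptions \ref{a1}--\ref{a4}, $\Delta_{ss}$ is generically identifiable if $J\ge2K-2$, and generically not identifiable if $J<2K-2$.

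(ii) Let $\nu$ have bounded support, $A$ have no atoms, and $\gamma(A)$ be nondegenerate. Take an interior law satisfying Assumptions \ref{a1}--\ref{a5}, and hold all its components fixed except $h$. Let $\mathcal H$ be the complete metric space of conditional densities $h$ that vanish where $f+g$ does, with distance $\Es\int|h-h'|$. The set of $h$ at which $\Delta_{ss}$ is identifiable under Assumptions \ref{a1}--\ref{a5} is a dense $G_\delta$ subset of $\mathcal H$.
\end{theorem}

For $K=2$, part (i) recovers the binary proxy. A three-point scale needs four proxy levels, and a five-point scale needs eight. Part (ii) says that one continuous proxy suffices for any bounded outcome, outside an exceptional set of first category. It is in the spirit of the genericity results for completeness in \cite{andrews2017}, although here the shadow variable is never complete once $Y$ has three values.

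The additional equations come from the dependence of the control outcome on the proxy. Assumption \ref{a4} allows this dependence, although the simplest causal diagram in \cite{li2024} does not display it. The next result shows that it is indispensable.

\begin{proposition}\label{prop:two}
In the setting of Theorem \ref{thm:generic}(i), strengthen Assumption \ref{a4} by requiring that $h$ not depend on $A$. For every $J\ge2$, $\Delta_{ss}$ is then generically identifiable if $K\le3$, and generically not identifiable if $K\ge4$.
\end{proposition}

A similar limit of three categories appears under one-sided noncompliance in \cite{zuo2024}.

\subsection{Regression models}

A generic statement does not settle any particular model. We therefore examine the models most often fitted in practice. Suppose that $A$ is scalar with a positive density on the real line, that $f$, $g$ and a baseline density $h_0$ are positive, and that the true law satisfies
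\begin{equation}\label{eq:reg}
\begin{gathered}
\pr(G=ss\mid Z=1,S=1,A=a,Y=y)=\expit(\beta_0+\beta_1a+\beta_2y),\\
h(y\mid a)\propto h_0(y)\exp(\alpha ay),\qquad\alpha\beta_1\beta_2\ne0,
\end{gathered}
\end{equation}
where $\expit(x)=1/(1+e^{-x})$. The first line is a selection model of the kind used by \cite{gilbert2003}. It holds when $\gamma$ is logistic in $a$ and $\log(f/g)$ is linear in $y$, as for two normal densities with a common variance. The second line is a generalized linear model with canonical link. The response probability remains an arbitrary positive function.

\begin{theorem}\label{thm:reg}
Suppose that the true law satisfies \eqref{eq:reg}. Under Assumptions \ref{a1}--\ref{a4}, the following hold.

(i) If the support of $\nu$ is not the whole real line, then $\Delta_{ss}$ is identifiable.

(ii) Let $\nu$ be Lebesgue measure and $h_0$ be normal with variance $\sigma^2$, and put $\rho=-\beta_1/(\alpha\sigma^2\beta_2)$. If $\rho<0$ or $\rho>2$, then $\Delta_{ss}$ is identifiable.

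(iii) In the setting of (ii), let $0<\rho\le2$ and let $m$ be bounded away from one. Then $(f,g)$ is not identifiable. Moreover, there is a bounded, continuous, nonconstant function $k$, not depending on the distribution of $A$, such that $\Delta_{ss}$ is not identifiable whenever $\Es\{k(A)\}\ne0$.

\noindent In (i) and (ii), the functions $f$, $g$, $h$ and $m$ are identifiable as well.
\end{theorem}

The competing laws in Theorem \ref{thm:reg} need not satisfy \eqref{eq:reg}, so the identification is nonparametric. Part (i) covers bounded scores and Poisson counts. In part (ii), $\alpha\sigma^2$ is the slope of the control outcome on the proxy. The case $\rho<0$ includes the situation in which this slope is positive and larger values of both $A$ and $Y$ indicate an always-survivor. Parts (ii) and (iii) together give the exact boundary, which arises in the proof from the uncertainty principle of \cite{hardy1933}.

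With a multivariate proxy, a simpler argument is available.

\begin{proposition}\label{prop:complete}
Suppose that $p_0$ and $p_1$ are positive on the same set and that $\gamma(X)$ is nondegenerate given $C$. Suppose also that, for integrable $k$, $\E[k\{Y,\gamma(X),C\}\mid Z=0,S=1,X]=0$ implies that $k=0$ almost surely among control survivors. Under Assumptions \ref{a1}--\ref{a4}, $\Delta_{ss}$ is then identifiable.
\end{proposition}

For example, let $A$ have a density in the plane and let $\gamma$ be strictly monotone in one linear index of $A$. Let $h$ be a natural exponential family whose parameter is a second, nonparallel index. The condition on $k$ then follows from the completeness of exponential families, with no model for $f/g$.

\section{Estimation}\label{sec:est}

For categorical data with positive cell probabilities, \eqref{eq:matrix} yields a closed-form estimator. First, estimate $\gamma_j$, $r_{jk}$ and $\pi_j=\pr(A=j\mid G=ss)$ by substituting sample frequencies in their definitions. Next, compute $\widehat\vartheta=(\widehat M^\T\widehat M)^{-1}\widehat M^\T\widehat u$, which gives $\widehat f$ and $\widehat g$. Finally, set
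\[
\widehat\Delta_{ss}=\sum_{k=1}^Ky_k\Big[\widehat f(y_k)-\sum_{j=1}^J\widehat\pi_j\,\widehat r_{jk}\big\{\widehat\gamma_j\widehat f(y_k)+(1-\widehat\gamma_j)\widehat g(y_k)\big\}\Big].
\]
If $M$ has full column rank, this is a function of multinomial frequencies that is smooth near their true values and equals $\Delta_{ss}$ there. By the delta method, it is root-$n$ consistent and asymptotically normal. The rank condition involves only observed quantities, and no missingness model is fitted.

\section{Bounds}\label{sec:bounds}

When the effect is not identifiable, Assumptions \ref{a1}--\ref{a4} still restrict it. If all variables are categorical, Proposition \ref{prop:set} shows that the sharp bounds are the values of two linear programs. For general outcomes we give a dual form. Fix $\epsilon>0$, and let $\mathcal K_\epsilon$ be the set of triples that satisfy \eqref{eq:mix} and $w\le1/\epsilon$, without the normalization \eqref{eq:norm}. Define
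\begin{gather*}
L(f,g,w;b)=\Es(b_1+b_2-b_0)+\Es\int(e_1f+e_2g+e_3wp_0),\\
\Delta^l_{ss}=\sup_b\min_{\mathcal K_\epsilon}L,\qquad\Delta^u_{ss}=\inf_b\max_{\mathcal K_\epsilon}L.
\end{gather*}

\begin{theorem}\label{thm:bounds}
Under Assumptions \ref{a1}--\ref{a5} and $m\ge\epsilon$, the values of $\Delta_{ss}$ consistent with the observed distribution form exactly the interval $[\Delta^l_{ss},\Delta^u_{ss}]$.
\end{theorem}

Every choice of $b$ gives valid bounds, and the constraints defining $\mathcal K_\epsilon$ do not link different values of $(C,y)$. The theorem also covers the laws omitted from Theorem \ref{thm:iff}(ii): whether or not the law is interior, $\Delta_{ss}$ is identifiable under Assumptions \ref{a1}--\ref{a5} exactly when $\Delta^l_{ss}=\Delta^u_{ss}$ for all small $\epsilon$. The bounds of \cite{li2024} discard Assumptions \ref{a3} and \ref{a4}, so for a binary outcome they contain ours.

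\section{Numerical Example}\label{sec:ex}

Let $Y\in\{0,1,2\}$, and consider the observed distribution in Table \ref{tab:ex}. The proxy levels in use are equally likely among always-survivors.

\begin{table}[h]
\centering
\caption{An observed distribution with three outcome categories.}\label{tab:ex}
\begin{tabular}{cccc}
\toprule
$a$&$\gamma(a)$&$p_1(\cdot\mid a)$&$p_0(\cdot\mid a)$\\
\midrule
1&$1/4$&$(1/6,1/6,1/6)$&$(1/8,1/4,1/8)$\\
2&$3/4$&$(1/6,1/6,1/6)$&$(1/8,1/4,1/8)$\\
3&$1/4$&$(1/6,1/6,1/6)$&$(1/8,1/8,1/4)$\\
4&$3/4$&$(1/6,1/6,1/6)$&$(1/8,1/8,1/4)$\\
\bottomrule
\end{tabular}
\end{table}

Suppose first that only levels 1 and 2 occur. Equation \eqref{eq:key} forces $f=(1/3-s,1/3,1/3+s)$ and $g=(1/3-t,1/3,1/3+t)$ for some $s$ and $t$. The inequalities in \eqref{eq:mix} reduce to $|s+3t|\le2/3$ and $|3s+t|\le2/3$, and $\Delta_{ss}=(5s-3t)/4$ ranges over $[-2/3,2/3]$. Each of these laws satisfies all the assumptions of \cite{li2024}, including both relevance conditions. Their theorem therefore does not carry over unchanged to three categories, where even the sign of the effect can be undetermined.

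If all four levels occur, the last two rows force $s=t=0$, and $\Delta_{ss}=-1/8$. The effect is now identified, although the shadow variable equations do not determine the response probabilities at any single level.

\section{Discussion}\label{sec:dis}

Treatment-independent missingness and a proxy for the principal strata can identify the survivor average causal effect on the original scale of the outcome. The required variation can come from the proxy, and the treatment may remain binary. In applications, the main substantive requirement is that the proxy predict the control outcome of always-survivors while satisfying Assumption \ref{a4} under treatment. Proposition \ref{prop:two} shows that, generically, this cannot be avoided beyond three categories.

Monotonicity cannot simply be dropped. Take an interior law satisfying Assumption \ref{a5}, with $h$ nondegenerate and $s_1$ bounded away from one. For small $t>0$, subtract $ts_0(X)$ from the probabilities of the always-survivors and the never-survivors, add it to those of the other two strata, and replace $f$ by $(f-tg)/(1-t)$. The survival probabilities and $q$ are unchanged. Assigning the defiers either the top or the bottom fraction $t$ of $h$ then gives two laws with the same observed distribution and different effects.

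Two questions are not addressed here. We have kept the treatment binary, so the question of \cite{li2024} about continuous treatments remains. Also, for a continuous outcome, \eqref{eq:key} is an integral equation of the first kind. Estimation will generally require regularization, and our results do not give a rate of convergence.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\begin{center}{\Large\bf Supplementary Material}\end{center}

This supplement contains the proofs. Primes mark the components of a competing law, and $B$ denotes a finite constant that may change from line to line.

\section{Proof of Proposition \ref{prop:set}}

Section \ref{sec:iden} shows that every law satisfying Assumptions \ref{a1}--\ref{a4} yields a compatible triple; where there are no compliers, $g$ may be taken equal to $f$. By Assumptions \ref{a1} and \ref{a4}, $f$ and $h=wp_0$ are the densities of $Y(1)$ and $Y(0)$ given $(G=ss,X)$. This proves \eqref{eq:delta}.

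Conversely, take a compatible triple. Draw $(X,Z)$ from its observed distribution. Given $X$, and independently of $Z$, let $G$ equal $ss$, $s\bar s$ or $\bar s\bar s$ with probabilities $s_0$, $s_1-s_0$ and $1-s_1$. Still independently of $Z$, draw $Y(1)$ from $f$ and $Y(0)$ from $wp_0$ if $G=ss$, and draw $Y(1)$ from $g$ if $G=s\bar s$. Let each survivor respond with probability $1/w(X,Y)$. This law satisfies Assumptions \ref{a1}--\ref{a4}, reproduces $s_0,s_1,p_0,p_1$, and has effect \eqref{eq:delta}. \qed

\section{Proofs of Theorems \ref{thm:iff} and \ref{thm:bounds}}

\emph{Step} 1: \emph{an identity.} By Assumption \ref{a5}, the true law has $B^{-1}(f+g)\le p_1\le f+g$. Since $f+g$ does not depend on $A$, the same holds for $\bar p$. Thus
\begin{equation}\label{s:comp}
B^{-1}\bar p\le p_1\le B\bar p,\qquad r\bar p\le Bp_0.
\end{equation}
The outcomes have finite means, so $\Es\int(1+|y|)(p_0+p_1)<\infty$. It follows that $d(b)<\infty$ for every bounded $b$. Every triple in $\mathcal K_\epsilon$ satisfies $f+g\le B\bar p/\epsilon$, so the integrals below converge absolutely. For such a triple, $wp_0=r\{\gamma f+(1-\gamma)g\}$ on $\{p_1>0\}$, and Fubini's theorem gives
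\[
\Es\int(e_1f+e_2g+e_3wp_0)=\Es\int\big\{(y-b_1)f-b_2g-(y-b_0)wp_0\big\}.
\]
Therefore
\begin{equation}\label{s:L}
L=\Es\int y(f-wp_0)+\Es\Big\{b_1\Big(1-\int f\Big)+b_2\Big(1-\int g\Big)-b_0\Big(1-\int wp_0\Big)\Big\}.
\end{equation}
If \eqref{eq:norm} holds, $L$ equals \eqref{eq:delta} for every $b$. Otherwise $\inf_bL=-\infty$ and $\sup_bL=\infty$.

\medskip\noindent\emph{Step} 2: \emph{proof of Theorem \ref{thm:iff}(i).} Any law satisfying Assumptions \ref{a1}--\ref{a5} with the given observed distribution has its triple in some $\mathcal K_\epsilon$. By Step 1, its effect satisfies $|\Delta_{ss}-\Es(b_1+b_2-b_0)|\le B\,d(b)$, where $B$ depends on the law but not on $b$. Letting $d(b)\to0$ gives a limit that depends only on the observed distribution.

\medskip\noindent\emph{Step} 3: \emph{proof of Theorem \ref{thm:bounds}.} We use the minimax theorem of \cite{fan1953} in the following form. Let $L$ be real-valued on the product of a compact convex Hausdorff set and a convex set, concave and upper semicontinuous in the first argument, and convex in the second. Then $\max\inf L=\inf\max L$.

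Let $\mu$ be the finite measure defined by $\int k\,d\mu=\Es\int k\,(p_0+p_1)$. Represent a triple by $(f/\bar p,g/\bar p,w)\in L^2(\mu)^3$, with $0/0=0$. By \eqref{s:comp}, $\mathcal K_\epsilon$ is then a convex set of uniformly bounded functions, closed under almost everywhere convergence. It is therefore norm closed and weakly compact. For fixed $b$, $L$ is affine, and it is norm continuous on $\mathcal K_\epsilon$ by dominated convergence. Its upper and lower level sets are convex and closed, so it is weakly continuous. It is also affine in $b$.

The minimax theorem and \eqref{s:L} now show that $\Delta^u_{ss}$ is the maximum of \eqref{eq:delta} over the compatible triples in $\mathcal K_\epsilon$. The same argument for $-L$ shows that $\Delta^l_{ss}$ is the minimum. These triples form a convex set, so all intermediate values occur. The construction in the proof of Proposition \ref{prop:set} turns each of them into a law with $m\ge\epsilon$.

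\medskip\noindent\emph{Step} 4: \emph{proof of Theorem \ref{thm:iff}(ii).} At an interior law there are $\delta,\epsilon>0$ with $f,g\ge\delta\bar p$ and $1+\delta\le w\le1/\epsilon-\delta$. Given $b$, put
\[
f'=f+t\bar p\sgn e_1,\qquad g'=g+t\bar p\sgn e_2.
\]
Let $w'=\{\gamma f'+(1-\gamma)g'\}/p_1$ where $p_1>0$, and $w'=w+t\sgn e_3$ elsewhere. By \eqref{s:comp}, $|w'-w|\le B|t|$. Hence there is $t_0>0$, not depending on $b$, such that $(f',g',w')\in\mathcal K_\epsilon$ for $|t|\le t_0$. Since $L(f',g',w';b)=\Delta_{ss}+t\,d(b)$, we obtain
\[
\Delta^l_{ss}\le\Delta_{ss}-t_0d<\Delta_{ss}+t_0d\le\Delta^u_{ss}.
\]
The conclusion follows from Theorem \ref{thm:bounds}. \qed

\section{Proof of Proposition \ref{prop:binary}}

On $\mathcal R$, the probability vectors $q$ and $h$ are distinct, so $p_1=mq$ and $p_0=mh$ are linearly independent. The equations $\int wp_0=\int wp_1=1$ then determine $w$, and hence $q$ and $h$. This is the shadow variable step of \cite{li2024}. Off $\mathcal R$, every compatible triple has $q=h$. Thus $q-h$ is identified everywhere. Now
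\begin{equation}\label{s:bin}
\Delta_{ss}=\Es\{q(1\mid X)-h(1\mid X)\}+\Es\big[\{1-\gamma(X)\}\{f(1\mid C)-g(1\mid C)\}\big].
\end{equation}
A value of $C$ satisfying (a) contributes nothing to the last term. At a value satisfying (b), $q=\gamma f+(1-\gamma)g$ is known at two different values of $\gamma$, which determines $f$ and $g$. This proves sufficiency.

Suppose that (a) and (b) both fail for $C$ in a set $\mathcal C$ of positive probability. For $c\in\mathcal C$, let $\gamma_c$ be the constant value of $\gamma$ on $\mathcal R$, or zero if $\mathcal R$ has conditional probability zero. Add $t(1-\gamma_c)$ to $f(1\mid c)$ and $-t\gamma_c$ to $g(1\mid c)$, with opposite changes at $y=0$, and put $w'=q'/p_1$. On $\mathcal R$ we have $w'=w$, and off $\mathcal R$ we have $\int w'p_0=\int q'=1$. Because $f$, $g$ and $1-m$ are bounded away from zero, the new triple is compatible for small $|t|$. By \eqref{s:bin}, the effect changes by $t\,\Es\{(1-\gamma)\I(C\in\mathcal C)\}$, which is nonzero for $t\neq0$. \qed

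\section{Proofs of Theorem \ref{thm:generic} and Proposition \ref{prop:two}}

\begin{proof}[Proof of Theorem \ref{thm:generic}(i)]
After discarding a null set, we may suppose that all the probabilities that parametrize the model lie in $(0,1)$. Every solution of \eqref{eq:matrix} near the true $\vartheta$ is then compatible. Since $wp_0=rq$, the effect is an affine function of $\vartheta$; let $\ell$ be its gradient. The effect is identifiable exactly when $\ell^\T$ lies in the row space of $M$. The entries of $M$ and $\ell$ are rational functions of the parameters, so a minor that is nonzero at one parameter value is nonzero generically. It suffices to find one value at which $M$ has rank $2K-2$ if $J\ge2K-2$, and one at which $M$ with the row $\ell^\T$ appended has rank $J+1$ if $J<2K-2$.

Let $f$ and $g$ be uniform. For $j\le K-1$, take $\gamma_j=1/4$ and $k(j)=j$. For $K\le j\le2K-2$, take $\gamma_j=3/4$ and $k(j)=j-K+1$. Any further levels are arbitrary. Let $h(y_k\mid j)\propto1+t\,\I\{k=k(j)\}$ with $t>0$. Then $D_j$ is a positive multiple of the $k(j)$th unit vector, so the first $\min(J,2K-2)$ rows of $M$ are independent. This settles the case $J\ge2K-2$.

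If $J<2K-2$, category $K-1$ enters at most one row, and that row has $\gamma_j=1/4$. The vector $v$ with entry $3$ for $f(y_{K-1})$, entry $-1$ for $g(y_{K-1})$ and zeros elsewhere therefore satisfies $Mv=0$. As $t\to0$, we have $r\to1$, and the affine function giving the effect tends to $\Es(1-\gamma)\int y(f-g)$. Hence
\[
\ell^\T v\to4\,\Es(1-\gamma)\,(y_{K-1}-y_K)\ne0.
\]
For small $t$, the enlarged matrix has rank $J+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}(ii)]
On $\mathcal H$ we have $r=h/q$ and $e_3p_0=0$. The function $\bar p$ does not depend on $h$, and $\bar p\le Bq$. Since $y$ is bounded, $d(b)$ is Lipschitz in $h$ for each $b$. Thus $d$ is upper semicontinuous, and $\{d=0\}=\bigcap_n\{d<1/n\}$ is a $G_\delta$ set. By Theorem \ref{thm:iff}, this is the set on which the effect is identifiable.

To prove density, fix $h\in\mathcal H$ and $\eta>0$. Choose $\gamma_*$ such that both $\{\gamma<\gamma_*\}$ and $\{\gamma>\gamma_*\}$ have positive probability. Since $A$ has no atoms, there are disjoint sets $E_n^-\subset\{\gamma<\gamma_*\}$ and $E_n^+\subset\{\gamma>\gamma_*\}$, $n\ge1$, each of positive probability, whose total probability among always-survivors is below $\eta$. Let $I_n$ enumerate the intervals with rational endpoints. For $a\in E_n^-\cup E_n^+$, replace $h(y\mid a)$ by the density proportional to $\{1+\I(y\in I_n)\}q(y\mid a)$. This moves $h$ by at most $2\eta$.

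At the new law, subtract \eqref{eq:key} for the true triple from \eqref{eq:key} for a compatible one. Using $\int(f'-f)=\int(g'-g)=0$, we get
\[
\gamma(a)\int_{I_n}(f'-f)+\{1-\gamma(a)\}\int_{I_n}(g'-g)=0
\]
for almost every $a\in E_n^-\cup E_n^+$. One point from each set shows that both integrals vanish. This holds for all $n$, so $f'=f$ and $g'=g$. Then $w'p_0=wp_0$, and the effect is identifiable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Generically, all parameters lie in $(0,1)$ and $\gamma_1\ne\gamma_2$. The relation $p_1/p_0=\gamma f/h+(1-\gamma)g/h$ then identifies $f/h$ and $g/h$. Every competing law thus has $(f',g',h',w')=v\,(f,g,h,w)$ for a function $v(y)$ with $\int vf=\int vg=\int vh=1$. Conversely, every such $v$ close to one gives a competing law. The effect changes by $\int(v-1)y(f-h)$, so it is identifiable exactly when $y(f-h)$ lies in the span of $f,g,h$.

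For $K\le3$, these three vectors generically span $\mathbb R^K$. For $K\ge4$, choose $f\ne h$ differing only at $y_1$ and $y_2$. Then $f-h$ and $y(f-h)$ span the first two coordinates, so $f,h,y(f-h)$ are independent, and $g$ can be chosen outside their span. The four vectors are independent at this parameter value, and hence generically.
\end{proof}

\section{Proof of Theorem \ref{thm:reg}}

We first prove the uniqueness result behind part (ii). Write $\widehat F(t)=\int e^{ity}F(y)\,dy$. The theorem of \cite{hardy1933} states that if $|F(y)|\le Be^{-py^2}$ and $|\widehat F(t)|\le Be^{-ct^2}$ on the real line, where $p,c>0$ and $pc>1/4$, then $F=0$.

\begin{lemma}\label{lem}
Let $\lambda\ne0$ and $|\rho-1|>1$. Let $V$ and $W$ be real functions with $\int(|V|+|W|)e^{-\delta y^2}dy<\infty$ for every $\delta>0$. If
\begin{equation}\label{s:gauss}
\int e^{-(y-a)^2/2}\big[V(y)+W(y)\expit\{\lambda_0+\lambda(y-\rho a)\}\big]\,dy=0
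\end{equation}
for almost every real $a$, then $V=W=0$.
\end{lemma}

\begin{proof}
\emph{Step} 1: \emph{reductions.} Since $\rho\ne1$, a common translation of $y$ and $a$ makes $\lambda_0=0$. Next, multiply \eqref{s:gauss} by $e^{-\delta a^2/2}$ and substitute $y=(1+\delta)^{1/2}\tilde y$ and $a=(1+\delta)^{-1/2}\tilde a$. The Gaussian factor becomes $e^{-(\tilde y-\tilde a)^2/2}e^{-\delta\tilde y^2/2}$, and $\rho$ becomes $\rho/(1+\delta)$. For small $\delta$, the condition $|\rho-1|>1$ persists. Absorbing $e^{-\delta\tilde y^2/2}$ into $V$ and $W$, we may suppose that both are integrable. Finally, replacing $(V,W,\lambda)$ by $(V+W,-W,-\lambda)$ leaves \eqref{s:gauss} unchanged, so we may suppose that $\beta=-\lambda\rho>0$. Put
\[
\theta=1-1/\rho>0,\qquad\tau=2\pi/\beta,\qquad\Psi(y)=W(y)e^{-\theta^2y^2/2}.
\]

\emph{Step} 2: \emph{a recursive bound for $\widehat\Psi$.} For $\xi\ge\tau$, integrate \eqref{s:gauss} against $e^{i\xi a}$, substituting $a=y/\rho+s$ in the second term. This gives
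\begin{equation}\label{s:ft}
\sqrt{2\pi}\,e^{-\xi^2/2}\widehat V(\xi)+\int W(y)e^{i\xi y/\rho}I(\xi,\theta y)\,dy=0,
\end{equation}
where $I(\xi,x)=\int e^{i\xi s-(s-x)^2/2}\expit(\beta s)\,ds$. The function $\expit(\beta s)$ has period $i\tau$, and it has simple poles with residue $1/\beta$ at the points $iv_j$, where $v_j=(j+1/2)\tau$.

Move the contour to $\operatorname{Im}s=n\tau$, where $n=\lfloor\xi/\tau\rfloor$. On the new line, $\expit(\beta s)$ lies in $(0,1)$. The integral along it is therefore at most $\sqrt{2\pi}\,e^{-\xi n\tau+n^2\tau^2/2}\le Be^{-\xi^2/2}$ in modulus. Hence, uniformly in real $x$,
\[
I(\xi,x)=i\tau\sum_{j=0}^{n-1}e^{-\xi v_j+v_j^2/2}\,e^{-x^2/2+iv_jx}+O(e^{-\xi^2/2}).
\]
Substitution in \eqref{s:ft} yields
\[
\Big|\sum_{j=0}^{n-1}e^{-\xi v_j+v_j^2/2}\,\widehat\Psi(\xi/\rho+\theta v_j)\Big|\le Be^{-\xi^2/2}.
\]
Set $\zeta=\xi-v_0$ and $t=\xi/\rho+\theta v_0=\zeta/\rho+v_0$. Isolating the term $j=0$, we obtain
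\begin{equation}\label{s:rec}
|\widehat\Psi(t)|\le Be^{-\zeta^2/2}+\sum_{j=1}^{n-1}e^{-j\tau\zeta+j^2\tau^2/2}\,|\widehat\Psi(t+j\theta\tau)|,
\end{equation}
and $j\tau\le\zeta$ for every term of the sum.

\emph{Step} 3: \emph{Gaussian decay of $\widehat\Psi$.} Because $|\rho|\theta=|\rho-1|>1$, we can choose $c$ with
\[
\frac1{2\theta^2}<c<\frac{|\rho|}{2\theta}<\frac{\rho^2}2.
\]
For $N\geq1$, let $\chi_N(t)=\min(e^{ct^2},N)$ and $Q_N=\sup_t\chi_N(t)|\widehat\Psi(t)|$, which is finite. Using $c\theta^2>1/2$, we have
\[
\frac{\chi_N(t)}{\chi_N(t+j\theta\tau)}\le\max\big\{1,e^{ct^2-c(t+j\theta\tau)^2}\big\}\le\max\big\{1,e^{2c\theta j\tau|t|-j^2\tau^2/2}\big\}.
\]
Multiplying \eqref{s:rec} by $\chi_N(t)$ and using $j\tau\le\zeta$ gives
\[
\chi_N(t)|\widehat\Psi(t)|\le Be^{ct^2-\zeta^2/2}+Q_N\sum_{j\ge1}\big\{e^{-j\tau\zeta/2}+e^{-j\tau(\zeta-2c\theta|t|)}\big\}.
\]
Here $|t|=\zeta/|\rho|+O(1)$. The first term is bounded because $c<\rho^2/2$. The series tends to zero as $\zeta\to\infty$ because $2c\theta<|\rho|$.

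Since $\Psi$ is real, $|\widehat\Psi|$ is even. There are thus constants $t_0$ and $B$, not depending on $N$, such that $\chi_N(t)|\widehat\Psi(t)|\le B+Q_N/2$ for all $|t|\ge t_0$. For $|t|<t_0$, the left side is at most $e^{ct_0^2}\|\Psi\|_1$. It follows that $Q_N$ is bounded uniformly in $N$, so $|\widehat\Psi(t)|\le Be^{-ct^2}$.

\emph{Step} 4: \emph{conclusion.} Let $F(y)=\int_{y-1}^{y+1}\Psi(x)\,dx$. As $W$ is integrable, $|F(y)|\le Be^{-py^2}$ for each $p<\theta^2/2$. Also $\widehat F(t)=2\widehat\Psi(t)\sin(t)/t$, so $|\widehat F(t)|\le Be^{-ct^2}$. Since $c\theta^2/2>1/4$, Hardy's theorem gives $F=0$. Hence $\widehat\Psi=0$ and $W=0$. Equation \eqref{s:gauss} now says that a Gaussian convolution of the integrable function $V$ vanishes, so $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
\emph{Step} 1: \emph{the homogeneous equation.} Let $\omega(a,y)=\gamma f/q=\expit(\beta_0+\beta_1a+\beta_2y)$. For any compatible triple, $w'/w=\omega f'/f+(1-\omega)g'/g$. The constraint $\int w'p_0=1$ becomes
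\begin{equation}\label{s:pos}
\int h(y\mid a)\{\omega f'/f+(1-\omega)g'/g\}=1
\end{equation}
for almost every real $a$. With $V=g'/g-1$ and $W=f'/f-g'/g$, this is
\begin{equation}\label{s:hom}
\int h(y\mid a)\{V(y)+W(y)\omega(a,y)\}=0.
\end{equation}
For parts (i) and (ii), it suffices to show that $V=W=0$. The growth conditions that we need will follow from the nonnegativity of both terms in \eqref{s:pos}.

\medskip\noindent\emph{Step} 2: \emph{proof of (i).} Rescale $a$ so that $\alpha=1$. For fixed $a$, $\min(\omega,1-\omega)$ is at least a positive multiple of $e^{-|\beta_2y|}$. Applying \eqref{s:pos} at large positive and negative $a$ shows that $(|V|+|W|)h_0\,d\nu$ has exponential moments of all orders. Therefore
\[
H(a)=\int e^{ay}\{V(y)+W(y)\omega(a,y)\}h_0(y)
\]
is holomorphic on the open set $\Omega$ of complex $a$ for which $\beta_0+\beta_1a+\beta_2y$ is not an odd multiple of $i\pi$ for any $y$ in the support of $\nu$. The complement of $\Omega$ lies on equally spaced horizontal lines. Each line has a gap, because the support is a proper closed subset of $\mathbb R$. Thus $\Omega$ is connected. By \eqref{s:hom}, $H$ vanishes on the real axis, and hence on all of $\Omega$.

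Use the variable $z=(i\pi-\beta_0-\beta_1a)/\beta_2$, in terms of which $\omega=1/\{1-e^{-\beta_2(y-z)}\}$. For real $y$, the difference
\[
e^{ay}\omega(a,y)-\frac{e^{az}}{\beta_2(y-z)}
\]
has a removable singularity at $z=y$. It is holomorphic in the strip $|\operatorname{Im}z|<\pi/|\beta_2|$ and is bounded by $Be^{B|y|}$, locally uniformly in $z$. Since $H=0$ at the nonreal points of this strip, the Cauchy transform $\int Wh_0/(y-z)$ extends holomorphically across the real axis.

The difference between its values at $x+i\eta$ and $x-i\eta$ thus tends to zero locally uniformly as $\eta\downarrow0$. That difference is $2\pi i$ times the Poisson integral of the finite signed measure $Wh_0\,d\nu$, which converges weakly to the measure itself. Hence $W=0$, and uniqueness of the Laplace transform gives $V=0$.

\medskip\noindent\emph{Step} 3: \emph{proof of (ii).} Divide $y$ by $\sigma$ and change $a$ affinely, so that $h(y\mid a)=\phi(y-a)$ with $\phi$ the standard normal density. Then $\omega=\expit\{\lambda_0+\lambda(y-\rho a)\}$, with $\lambda=\sigma\beta_2$ and $\rho$ as in the theorem. For $|y-a|\le1$, we have $\min(\omega,1-\omega)\ge B^{-1}e^{-B|y|}$. Integrate \eqref{s:pos} against $e^{-\delta a^2}$ and retain only this region. The result is
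\[
\int(f'/f+g'/g)\,e^{-B|y|-\delta(|y|+1)^2}dy<\infty\qquad\text{for every }\delta>0.
\]
Lemma \ref{lem} therefore applies to \eqref{s:hom}, and $V=W=0$.

\medskip\noindent\emph{Step} 4: \emph{bounded solutions when $0<\rho\le2$.} Keep the scaling of Step 3. Put $\kappa=\lambda(1-\rho)$, so that $|\kappa|\le|\lambda|$, and let $N_1,N_2$ be independent standard normal variables. For real $\eta$ with $|\lambda\eta|<\pi/4$, define
\[
W_\eta(y)=e^{i\eta y},\qquad V_\eta(y)=-e^{i\eta y}\,\E\expit\big\{\lambda_0+i\lambda\rho\eta+\kappa y+(\lambda^2-\kappa^2)^{1/2}N_2\big\}.
\]
Both are bounded, since $|\expit z|\le1$ for $|\operatorname{Im}z|\le\pi/2$. A contour shift gives $\E\{e^{i\eta N_1}F(N_1)\}=e^{-\eta^2/2}\E F(N_1+i\eta)$ whenever $F$ is bounded and holomorphic on the closed strip between $\mathbb R$ and $\mathbb R+i\eta$. Applying this twice and using $\lambda\rho+\kappa=\lambda$, we find
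\begin{align*}
\E\{W_\eta(a+N_1)\,\omega(a,a+N_1)\}&=e^{i\eta a-\eta^2/2}\,\E\expit(\lambda_0+i\lambda\eta+\kappa a+\lambda N_1)\\
&=-\E V_\eta(a+N_1).
\end{align*}
Thus $(V_\eta,W_\eta)$ solves \eqref{s:hom}. Let $\mathcal N$ be the real vector space spanned by the real and imaginary parts of these pairs.

\medskip\noindent\emph{Step} 5: \emph{proof of (iii).} For $(V,W)\in\mathcal N$, put $k_0(a)=\int y\,\phi(y-a)(V+W\omega)\,dy$. Differentiating \eqref{s:hom} in $a$ shows that
\[
k_0(a)=\lambda\rho\int W(y)\psi_a(y)\,dy,\qquad\psi_a(y)=\phi(y-a)\,\omega(a,y)\{1-\omega(a,y)\}.
\]
In particular, $k_0$ is bounded and continuous. As $y\to\infty$, $\psi_a(y)$ is asymptotic to a positive multiple of $e^{-y^2/2+(a-|\lambda|)y}$, so $\psi_1,\ldots,\psi_4$ are linearly independent. Their Fourier transforms are entire, so no nontrivial combination of them is orthogonal to every $W_\eta$. The map $(V,W)\mapsto\{k_0(1),\ldots,k_0(4)\}$ therefore sends $\mathcal N$ onto $\mathbb R^4$.

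The subspace of $\mathcal N$ on which $\int(V+W)f=\int Vg=0$ has codimension at most two, so its image has dimension at least two. It consequently contains a pair for which $k_0$ is not constant, and this pair has $W\ne0$. For this pair, let
\[
f'=f\{1+t(V+W)\},\qquad g'=g(1+tV),\qquad w'=w\{1+t(V+W\omega)\}.
\]
Since $V$ and $W$ are bounded and $m$ is bounded away from one, the triple is compatible for small $|t|$, and $(f',g')\ne(f,g)$ for $t\ne0$. On the present scale, the effect changes by $t\,\Es\{k(A)\}$, where $k(a)=\int y(V+W)f-k_0(a)$. The distribution of $A$ played no part in the choice of $(V,W)$.
\end{proof}

\section{Proof of Proposition \ref{prop:complete}}

For a compatible triple, on the common support,
\[
k=\frac{w'}{w}-1=\frac{\gamma f'+(1-\gamma)g'}{\gamma f+(1-\gamma)g}-1
\]
is a function of $\{y,\gamma(X),C\}$. It is integrable under $h$, and $\int kh=\int w'p_0-1=0$. The hypothesis gives $k=0$, so $w'p_0=wp_0$ and $\gamma(f'-f)+(1-\gamma)(g'-g)=0$. Since $\gamma(X)$ is nondegenerate given $C$, it follows that $f'=f$. By \eqref{eq:delta}, the effect is identifiable. \qed

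\end{document}
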